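\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{}
\def\ot{\otimes}
\def\Id{\mathrm{Id}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\GK{\mathrm{GKdim}\,}
\begin{document}

\title{Double Derivations and Formal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitely generated Noetherian algebras over an algebraically closed field which are formally smooth in the sense of Cuntz and Quillen. They are the finite products of finite dimensional hereditary algebras and hereditary orders over smooth affine curves. Moreover, a finitely generated formally smooth domain is commutative or contains a free algebra on two generators. Both facts follow from a stronger one: a finitely generated prime Goldie algebra $A$ admits a non-inner derivation $A\to A\ot A$ if and only if it has Gelfand-Kirillov dimension one. For a finitely generated Hopf algebra $H$ with bijective antipode over any field $K$, we show that $\Ext^1_H(K,H)$ has dimension $0$, $1$ or $\infty$, which extends Hopf's theorem on the ends of a group. As an application we prove the Brown-Goodearl conjecture for finitely generated Noetherian Hopf algebras of injective dimension one over an algebraically closed field. In characteristic zero this yields the list of all prime finitely generated Noetherian formally smooth Hopf algebras.
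\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

J. Cuntz and D. Quillen \cite{CQ} call an algebra quasi-free, or formally smooth, when homomorphisms defined on it lift along every nilpotent extension. Their basic examples are of two kinds. Free algebras and most path algebras are very large. Separable algebras and coordinate rings of smooth affine curves are Noetherian and finite over their centers. It is natural to ask whether there is anything in between, that is an affine Noetherian formally smooth algebra which is far from commutative. Formally smooth algebras are hereditary, and the Weyl algebra shows that for hereditary algebras the answer is yes.

The question has a particular meaning for Hopf algebras. In \cite[Theorem 5.10]{Ar}, A. Ardizzoni shows that formal smoothness of a Hopf algebra $H$ is enough to produce a colinear algebra section for each bialgebra epimorphism onto $H$ with nilpotent kernel. This had been known for semisimple $H$ \cite{AMS}. He also proves that, for Hopf algebras, formal smoothness is the same as heredity \cite[Proposition 5.5]{Ar}. One would then like to know which Hopf algebras these are. For group algebras the answer is Dunwoody's theorem \cite{Du} (see \cite[Theorem 5.8]{Ar}). In the Noetherian case, the prime ones were classified in characteristic zero by D.-M. Lu, Q.-S. Wu and J. J. Zhang \cite{LWZ}, K. A. Brown and Zhang \cite{BZ1}, and J. Wu, G. Liu and N. Ding \cite{WLD}, under the hypothesis that the Gelfand-Kirillov dimension is one.

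That hypothesis provides a polynomial identity \cite{SSW}, and hence the Artin-Schelter Gorenstein property \cite{WZ} on which the classification rests. The Brown-Goodearl conjecture \cite[Conjecture 0.2]{BZ2} predicts this property for every Noetherian Hopf algebra. It is known in the PI case \cite{WZ, HTWZ}, but it is open in general (see \cite{WuZhu}). To our knowledge it was open even for hereditary Hopf algebras.
\medskip

In the present paper we show that no hypothesis on growth or on polynomial identities is needed. Assume, for this description, that the base field $K$ is algebraically closed. Our main result, Theorem \ref{teo: main}, says that an affine prime right Goldie algebra $A$ satisfies
\[
\mathrm{H}^1(A,A\ot A)\neq 0\quad\Longleftrightarrow\quad \GK A=1 .
\]
Thus a single non-inner derivation $A\to A\ot A$ forces $A$ to be finite over its center. We deduce that an affine Noetherian algebra is formally smooth if and only if it is a finite product of finite dimensional hereditary algebras and hereditary orders over smooth affine curves (Theorem \ref{teo: noeth}). We also get an alternative of Tits type: an affine formally smooth domain other than $K$ is the coordinate ring of a smooth curve or contains a free algebra on two generators (Corollary \ref{coro: Tits}).

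For an affine Hopf algebra $H$ with bijective antipode we prove, with no chain condition, that $\Ext^1_H(K,H)$ has dimension $0$, $1$ or $\infty$. The value $1$ occurs exactly when $H$ is Noetherian of Gelfand-Kirillov dimension one (Theorem \ref{teo: ends}). Combining the two results, we find that an affine Noetherian Hopf algebra has injective dimension one if and only if it has Gelfand-Kirillov dimension one. It then satisfies the Brown-Goodearl conjecture (Theorem \ref{teo: BG}). In particular the affine Noetherian formally smooth Hopf algebras are finite over their centers (Theorem \ref{teo: fsHopf}), and the list in \cite{WLD} contains all the nontrivial prime ones in characteristic zero (Corollary \ref{coro: list}). We do not obtain an analogue of Dunwoody's theorem for non-Noetherian Hopf algebras.

The closest results for general algebras that we know assume a grading or finite dimensional $\Ext$ groups. They are the description of graded twisted Calabi-Yau algebras of dimension one by M. Reyes and D. Rogalski \cite{RR}, and that of Noetherian hereditary categories with Serre duality by I. Reiten and M. Van den Bergh \cite{RV}. Our method is to attach to a derivation $A\to A\ot A$ a family of operators on $A$ which commute with right multiplications up to finite rank. The use of such operators, and of almost invariant subspaces, is inspired by Tate's theory of residues \cite{Ta} and by the theory of ends \cite{Ho, ES}; see also \cite{Ef}. The double bracket of Van den Bergh \cite{VdB} shows that suitable operators of this family form a ring. We realize this ring inside the Goldie quotient ring, where it plays the role of the functions on a curve which vanish at infinity.
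\medskip

Section \ref{sec: prelim} introduces the operators. Section \ref{sec: Goldie} contains the proof of the main theorem, which is applied to formally smooth algebras in Section \ref{sec: fs}. Section \ref{sec: ends} concerns Hopf algebras and depends only on Section \ref{sec: prelim}. The two lines meet in Section \ref{sec: Hopf}. The examples of Section \ref{sec: examples} illustrate the hypotheses.
\medskip

\noindent\textbf{Preliminaries and Notation.}
All algebras are unital algebras over a field $K$, which is arbitrary unless otherwise stated, and $\ot=\ot_K$. \emph{Affine} means finitely generated as an algebra, and \emph{Noetherian} means left and right Noetherian. We write $L_a$ for left multiplication by $a$. The dual $A^*$ of an algebra $A$ is a bimodule via $(b\eta a)(x)=\eta(axb)$. For a Hopf algebra we write $\Delta(h)=h_1\ot h_2$, and $S$ denotes the antipode. We use Goldie's theorem, Posner's theorem and the Artin-Tate lemma freely; see \cite{MR}. In particular, in a prime right Goldie ring every essential right ideal, and hence every nonzero ideal, contains a regular element.

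\section{Preliminary results}\label{sec: prelim}

\begin{claim}\label{cl: central}\textbf{Double Derivations.}
Let $M$ be a left and $M'$ a right module over an algebra $A$. We always regard $M\ot M'$ as a bimodule via $a(x\ot x')b=ax\ot x'b$. The \emph{left span} of $\pi\in M\ot M'$ is the smallest subspace $W$ of $M$ with $\pi\in W\ot M'$, and the \emph{right span} is defined similarly. Both are finite dimensional. We call $\pi$ \emph{central} if $a\pi=\pi a$ for all $a\in A$. In this case both spans are submodules. Hence:
\begin{equation}\label{eq: central}
\begin{gathered}
\text{if $M$ or $M'$ has no nonzero finite dimensional submodule,}\\
\text{then $0$ is the only central element of $M\ot M'$.}
\end{gathered}
\end{equation}
A \emph{double derivation} of $A$ is a linear map $\delta:A\to A\ot A$ with $\delta(ab)=\delta(a)b+a\delta(b)$. We write $\delta(a)=\delta'(a)\ot\delta''(a)$, omitting the sum. It is \emph{inner} if $\delta(a)=a\pi-\pi a$ for some $\pi\in A\ot A$. The Hochschild cohomology group $\mathrm{H}^1(A,A\ot A)$ is the space of double derivations modulo the inner ones.
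\end{claim}

\begin{lemma}\label{lem: inner}
Let $A$ be an infinite dimensional prime right Goldie algebra with quotient ring $Q$. Then $Q$ has no nonzero finite dimensional left or right $A$-submodule. If a double derivation of $A$ has the form $a\mapsto a\pi-\pi a$ with $\pi\in Q\ot Q$, then it is inner.
\end{lemma}

\begin{proof}
The annihilator of a finite dimensional module is a nonzero ideal, so it contains a unit of $Q$. This gives the first assertion. The images of $\pi$ in $Q\ot(Q/A)$ and in $(Q/A)\ot Q$ are central, hence zero by (\ref{eq: central}). Therefore $\pi\in A\ot A$.
\end{proof}

\begin{claim}\label{cl: T}\textbf{The Operators $T_\eta$.}
Let $A$ be generated by a finite dimensional subspace $V$ containing $1$. Set $A_n=V^n$ for $n\geq0$ and $A_n=0$ for $n<0$. Let $\delta_1,\dots,\delta_s$ be double derivations, and fix $\kappa\geq 1$ such that $\delta_i(V)\subseteq A_\kappa\ot A_\kappa$ for all $i$. For $\eta=(\eta_1,\dots,\eta_s)\in(A^*)^s$ define
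\[
T_\eta:A\to A,\qquad T_\eta(a)=\sum_{i}\eta_i(\delta_i'(a))\,\delta_i''(a).
\]
We say that $\eta$ vanishes on a subspace when every $\eta_i$ does. For fixed $a$, all the elements $T_\eta(a)$ lie in one finite dimensional space, namely the sum of the right spans of the $\delta_i(a)$.
\end{claim}

\begin{lemma}\label{lem: T}
With the notation of \ref{cl: T}, the following assertions hold.

$1)$ $T_\eta(ab)=T_\eta(a)b+T_{\eta a}(b)$ for all $a,b\in A$.

$2)$ If $\eta$ vanishes on $A_m$, then $T_\eta(A_n)\subseteq A_{n-m+2\kappa}$ for all $n$.

$3)$ Let $m$ be sufficiently large, and let $\eta$ and $\xi$ vanish on $A_m$. Then $T_\eta$ is locally nilpotent and $T_\eta T_\xi=T_\zeta$, where $\zeta_j=\eta_j\circ T_\xi$. Moreover $\zeta$ vanishes on $A_m$.
\end{lemma}

\begin{proof}
$1)$ is the Leibniz rule.

$2)$ We have $\delta_i(A_n)\subseteq\sum_{p+q=n-1}A_{p+\kappa}\ot A_{q+\kappa}$. A summand contributes to $T_\eta$ only if $p+\kappa>m$, and then $q+\kappa<n-m+2\kappa$.

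$3)$ Following \cite{VdB}, consider
\[
B_{ij}=(\Id\ot\delta_j)\delta_i-(\delta_i\ot\Id)\delta_j:A\to A\ot A\ot A .
\]
When we expand $B_{ij}(ab)$, each of the two compositions produces the mixed term $\delta_i'(a)\ot\delta_i''(a)\delta_j'(b)\ot\delta_j''(b)$. These terms cancel, so that $B_{ij}(ab)=B_{ij}(a)b+aB_{ij}(b)$, where $A$ acts on the two outer factors. Take $m>2\kappa$ such that $B_{ij}(V)\subseteq A\ot A_m\ot A$ for all $i,j$. Then $B_{ij}(A)\subseteq A\ot A_m\ot A$. As $\eta$ vanishes on $A_m$, we get
\[
0=\sum_{i,j}(\xi_i\ot\eta_j\ot\Id)B_{ij}=T_\eta T_\xi-T_\zeta .
\]
By $2)$, both $T_\eta$ and $T_\xi$ map $A_n$ into $A_{n-1}$ for all $n$. The remaining assertions follow.
\end{proof}

\begin{claim}\label{cl: GK}\textbf{Growth.}
We shall use the following known facts. An affine algebra of Gelfand-Kirillov dimension one satisfies a polynomial identity \cite{SSW}. If it is prime, then it is a finite module over its center \cite{SW}. In that case, by the Artin-Tate lemma and Noether normalization, it is free of finite rank over a central polynomial subalgebra $K[z]$. Finally, the Gelfand-Kirillov dimension of a prime PI algebra is the transcendence degree of its center \cite[Theorem 10.10]{KL}.
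\end{claim}

\section{Double derivations of prime Goldie algebras}\label{sec: Goldie}

We start with the criterion which will produce a polynomial identity.

\begin{proposition}\label{pro: PI}
Let $Q$ be a simple Artinian algebra and let $Y$ be a subspace such that:

$(i)$ $YY\subseteq Y$;

$(ii)$ $1-x$ is a unit of $Q$ for every $x\in Y$;

$(iii)$ $(Yx+Y)/Y$ is finite dimensional for every $x\in Q$;

$(iv)$ $Y$ contains a unit $y$ of $Q$.

\noindent Then $Q$ is finite dimensional over its center.
\end{proposition}

\begin{proof}
Consider the subalgebra $R=K+Y$. By $(i)$, $(ii)$ and $(iv)$, the element $p(y)$ is a unit of $Q$ for every nonzero polynomial $p$. In particular $K[y]$ is infinite dimensional. Given $x_1,\dots,x_k\in Q$, the set $\{u\in R\mid ux_l\in R\text{ for all }l\}$ has finite codimension in $R$ by $(iii)$. So it contains some $p(y)\neq0$.

We claim that every nonzero ideal $P$ of $R$ contains some $p(y)\neq0$. The left ideal $QP$ of $Q$ is stable under right multiplication by $R$. Having finite length, it is also stable under right multiplication by each $p(y)^{-1}$. Thus it is an ideal of $Q$, and $1=\sum x_lu_l$ with $x_l\in Q$ and $u_l\in P$. Multiplying on the left by a $p(y)\neq 0$ with all $p(y)x_l\in R$ proves the claim. In particular $R$ is prime.

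Let $r=\dim R/Ry$. It is finite by $(iii)$ applied to $y^{-1}$. It is positive since $Ry\subseteq Y$ and $1\notin Y$. If $R=F\oplus Ry$, then
\[
R=F\oplus Fy\oplus\dots\oplus Fy^{n-1}\oplus Ry^n\qquad\text{for all }n.
\]
Hence $\varprojlim R/Ry^n$ is a free $K[[t]]$-module of rank $r$, where $t$ acts as right multiplication by $y$. Left multiplication gives a homomorphism $R\to M_r(K[[t]])$ whose kernel lies in $\bigcap_nRy^n$. We may take $1\in F$, so this intersection contains no nonzero $p(y)$. By the claim the kernel is zero.

Thus $R$ is a prime PI ring. By Posner's theorem its central localization is simple and finite dimensional over its center. This localization is a subring of $Q$ in which every nonzero $p(y)$ is invertible, so it equals $Q$.
\end{proof}

\begin{claim}\label{cl: Z}\textbf{Torsion Functionals.}
Until Lemma \ref{lem: kernel}, $A$ is an affine prime right Goldie algebra with quotient ring $Q\neq A$. In particular $A$ is infinite dimensional. We set
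\[
Z=\{\eta\in A^*\mid \eta c=0\text{ for some regular }c\in A\}.
\]
Note that $\eta c=0$ means $\eta(cA)=0$. By the Ore condition $Z$ is a right submodule of $A^*$, and finitely many elements of $Z$ are killed by a common regular element.
\end{claim}

\begin{lemma}\label{lem: Z}
$1)$ The restriction $Z\to W^*$ is surjective for every finite dimensional subspace $W$ of $A$.

$2)$ $Zc=Z$ for every regular $c\in A$.
\end{lemma}

\begin{proof}
$1)$ The intersection of the right ideals $cA$, with $c$ regular, is the intersection of all essential right ideals, that is the right socle of $A$. If the socle were nonzero it would contain a regular element $c$. Then $A\simeq cA$ would be semisimple, against $A\neq Q$. So no nonzero element of $A$ is killed by all of $Z$, which is the assertion.

$2)$ Given $\eta\in Z$, extend the functional $ca\mapsto\eta(a)$ from $cA$ to some $\xi\in A^*$. Then $\xi c=\eta$, and so $\xi\in Z$.
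\end{proof}

\begin{claim}\label{cl: q}\textbf{From Operators to Fractions.}
Fix double derivations $\delta_1,\dots,\delta_s$. Let $\eta\in Z^s$ and let $c$ be regular with $\eta c=0$. By Lemma \ref{lem: T}, $T_\eta(cb)=T_\eta(c)b$ for all $b$. Thus on $cA$ the operator $T_\eta$ is left multiplication by
\[
q_\eta=T_\eta(c)c^{-1}\in Q.
\]
Passing to common multiples, we see that $q_\eta$ is independent of $c$ and linear in $\eta$. Given $a\in A$, choose a regular $c'$ with $ac'\in cA$. Then $\eta ac'=0$ and $q_\eta ac'=T_\eta(ac')=T_\eta(a)c'+q_{\eta a}c'$. Therefore
\begin{equation}\label{eq: q}
q_\eta a=T_\eta(a)+q_{\eta a}\qquad(\eta\in Z^s,\ a\in A).
\end{equation}
We define a decreasing sequence of subspaces of $Q$ by
\[
Y_m=Y_m(\delta_1,\dots,\delta_s)=\{q_\eta\mid\eta\in Z^s\text{ vanishes on }A_m\}.
\]
\end{claim}

\begin{proposition}\label{pro: Y}
For all sufficiently large $m$, the space $Y_m$ satisfies conditions $(i)$, $(ii)$ and $(iii)$ of Proposition \ref{pro: PI}.
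\end{proposition}

\begin{proof}
Take $m$ as in Lemma \ref{lem: T}-$3)$, and let $\eta,\xi\in Z^s$ vanish on $A_m$. Choose regular elements $c_1,c_2$ with $\eta c_1=0$ and $\xi c_2=0$.

$(i)$ Choose a regular $c_3$ with $T_\xi(c_2)c_3\in c_1A$ and set $c=c_2c_3$. Then $T_\xi(cA)=q_\xi cA\subseteq c_1A$. So the element $\zeta$ of Lemma \ref{lem: T}-$3)$ satisfies $\zeta c=0$, and
\[
q_\zeta c=T_\eta T_\xi(c)=q_\eta q_\xi c .
\]
Hence $q_\eta q_\xi=q_\zeta\in Y_m$.

$(ii)$ As $T_\eta$ is locally nilpotent, $\Id-T_\eta$ is injective. So $1-q_\eta$ kills no nonzero element of $c_1A$, which is an essential right $A$-submodule of $Q$. Thus $1-q_\eta$ has zero right annihilator in the Artinian ring $Q$, and it is a unit.

$(iii)$ The space $Y_m$ has finite codimension in $Y=\{q_\theta\mid\theta\in Z^s\}$, so it is enough to prove $(iii)$ for $Y$. The elements $x$ for which it holds are closed under products. They include $A$, by (\ref{eq: q}). Let $c$ be regular. By Lemma \ref{lem: Z}, each element of $Y$ has the form $q_{\theta c}$ with $\theta\in Z^s$, and (\ref{eq: q}) gives
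\[
q_{\theta c}c^{-1}=q_\theta-T_\theta(c)c^{-1}.
\]
The last term ranges in a finite dimensional space. So $(iii)$ holds for $c^{-1}$, and hence for every element of $Q$.
\end{proof}

Write $Q=M_n(D)$ with $D$ a division algebra, acting on the right $D$-space $D^n$ of columns. The next lemma will give condition $(iv)$.

\begin{lemma}\label{lem: kernel}
Let $\delta$ be a non-inner double derivation of $A$. Then $Y_m(\delta)w\neq0$ for every $m$ and every nonzero $w\in D^n$.
\end{lemma}

\begin{proof}
Write $Y_m=Y_m(\delta)$. Let $M$ be the $D$-subspace of those $w\in D^n$ which are killed by some $Y_m$. Fix $a\in A$ and $m$. If $m'$ is large and $\eta$ vanishes on $A_{m'}$, then $T_\eta(a)=0$ and $\eta a$ vanishes on $A_m$. So $Y_{m'}a\subseteq Y_m$ by (\ref{eq: q}), and therefore $AM\subseteq M$. A regular element of $A$ acts injectively, hence bijectively, on $M$. Thus $QM\subseteq M$, and $M$ is $0$ or $D^n$.

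Suppose that $M=D^n$. Then $Y_m=0$ for some $m$. So the map $\eta\mapsto q_\eta$ factors through the surjection $Z\to A_m^*$, and there is $\pi\in A_m\ot Q$ with $q_\eta=(\eta\ot\Id)(\pi)$ for all $\eta\in Z$. Now (\ref{eq: q}) reads
\[
(\eta\ot\Id)\bigl(\delta(a)-\pi a+a\pi\bigr)=0\qquad(\eta\in Z).
\]
By Lemma \ref{lem: Z} we get $\delta(a)=\pi a-a\pi$. Then $\delta$ is inner by Lemma \ref{lem: inner}, a contradiction.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{teo: main}
Let $A$ be an affine prime right Goldie $K$-algebra. Assume that $K$ is algebraically closed or that $A$ is not algebraic over $K$. The following assertions are equivalent:

$(a)$ $A$ has a non-inner double derivation.

$(b)$ $\GK A=1$.

\noindent In this case $A$ is a finite module over its center.
\end{theorem}

\begin{proof}
If $A$ is algebraic, its regular elements are invertible and $A=Q$. If moreover $K$ is algebraically closed, then $A\simeq M_n(K)$ and both $(a)$ and $(b)$ fail. So we assume that $A$ has a transcendental element $x$.

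$(a)\Rightarrow(b)$. The $K(t)$-algebra $A\ot K(t)$ is affine, prime and right Goldie, being a central localization of $A[t]$. It has the same Gelfand-Kirillov dimension as $A$. A non-inner double derivation remains non-inner over $K(t)$, as one sees by applying a $K$-linear retraction $K(t)\to K$. The element $x-t$ is regular. It is not invertible, because an equality $(x-t)u(t)=p(t)$ with $u\in A[t]$ and $p\in K[t]$ implies $p(x)=0$. Hence we may assume that $K$ is infinite and that $A\neq Q$. Let $\delta$ be a non-inner double derivation.

\emph{Step 1: $A$ satisfies a polynomial identity.}
Let $c$ be a common right denominator of the matrix units $e_{ij}$ of $Q=M_n(D)$. List the elements $e_{ij}c\in A$ as $x_1,\dots,x_s$. Then $\sum_ix_iwD=D^n$ for every nonzero $w\in D^n$. The maps
\[
\delta_i(a)=\delta'(a)\ot x_i\delta''(a)
\]
are double derivations, and $Y_m(\delta_1,\dots,\delta_s)=\sum_ix_iY_m(\delta)$. Call this space $Y$, with $m$ as in Proposition \ref{pro: Y}. By Lemma \ref{lem: kernel}, $Yw$ spans $D^n$ over $D$ for every $w\neq0$.

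Let $y\in Y$ have maximal rank $\rho$, and suppose that $yw=0$ with $w\neq0$. Choose $w_1,\dots,w_\rho$ such that the $yw_i$ form a basis of $yD^n$. Choose $y'\in Y$ with $y'w\notin yD^n$. The vectors
\[
(y+\lambda y')w_1,\ \dots,\ (y+\lambda y')w_\rho,\ y'w
\]
are independent for $\lambda=0$. They remain so for all but finitely many $\lambda\in K$, since a square matrix over $D$ has only finitely many eigenvalues in $K$. For $\lambda\neq0$ they all lie in the image of $y+\lambda y'$, against the maximality of $\rho$. So $y$ is a unit. By Propositions \ref{pro: Y} and \ref{pro: PI}, $Q$ is finite dimensional over its center.

\emph{Step 2: the dimension is one.}
Since $A$ is affine and infinite dimensional, $\GK A\geq1$. Suppose that $\GK A>1$. By \ref{cl: GK}, $A$ has algebraically independent central elements $z_1,z_2$. Set $\tau_i=z_i\ot1-1\ot z_i$, a central element of the algebra $Q\ot Q$. Comparing $\delta(az_1)$ and $\delta(z_1a)$ we get
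\begin{equation}\label{eq: tau}
\tau_1\delta(a)=a\delta(z_1)-\delta(z_1)a .
\end{equation}
In particular $\tau_1\delta(z_2)=\tau_2\delta(z_1)$. Now $Q$ is a vector space over $K(z_1,z_2)$, so $Q\ot Q$ is flat over $K[z_1,z_2]\ot K[z_1,z_2]$. Hence $\tau_1$ is not a zero divisor on $Q\ot Q$, and $\tau_2$ is not a zero divisor modulo $\tau_1$. It follows that $\delta(z_1)=\tau_1\pi$ for some $\pi\in Q\ot Q$. Cancelling $\tau_1$ in (\ref{eq: tau}) gives $\delta(a)=a\pi-\pi a$, which contradicts Lemma \ref{lem: inner}.

$(b)\Rightarrow(a)$. By \ref{cl: GK}, $A$ is free of finite rank over a central subalgebra $K[z]$; this also gives the last assertion of the theorem. The $K(z)$-algebra $Q$ is simple and finite dimensional, hence Frobenius. So the bimodule $Q\ot_{K(z)}Q$ has a nonzero central element. Clearing denominators, we may assume that it lies in $A\ot_{K[z]}A=(A\ot A)/\tau(A\ot A)$, where $\tau=z\ot1-1\ot z$. Lift it to $\pi\in A\ot A$. As $\tau$ is not a zero divisor, the formula $\tau\delta(a)=a\pi-\pi a$ defines a double derivation. If $\delta(a)=a\pi_0-\pi_0a$ for all $a$, then $\pi-\tau\pi_0$ is central, hence zero by (\ref{eq: central}). This contradicts the choice of $\pi$.
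\end{proof}

\section{Noetherian formally smooth algebras}\label{sec: fs}

\begin{claim}\label{cl: fs}
Let $A^e=A\ot A^{op}$ and let $\Omega^1A$ be the kernel of the multiplication $A\ot A\to A$. By \cite{CQ}, $A$ is formally smooth if and only if $\Omega^1A$ is a projective $A^e$-module, and then $A$ is left and right hereditary.

If $A$ is formally smooth and $P=P^2$ is an ideal, then $A/P$ is formally smooth. Indeed, let $A/P\to E/J$ be a homomorphism with $J$ nilpotent. It gives rise to a lifting $A\to E$, which maps $P$ into $J$ and hence to zero.

By a \emph{hereditary order over a smooth affine curve} we mean a prime hereditary algebra which is finite over its center, the center being an affine Dedekind domain of dimension one.
\end{claim}

\begin{proposition}\label{pro: prime}
Let $K$ be algebraically closed and let $A$ be an affine formally smooth prime right Goldie algebra. Then $A$ is a matrix algebra over $K$ or a hereditary order over a smooth affine curve.
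\end{proposition}

\begin{proof}
As $A$ is affine, $\Omega^1A$ is a direct summand of a free $A^e$-module of finite rank. If $\mathrm{H}^1(A,A\ot A)=0$, it follows that $\Ext^1_{A^e}(A,\Omega^1A)=0$. Then $A$ is separable, hence finite dimensional, hence a matrix algebra. Otherwise Theorem \ref{teo: main} shows that $A$ is finite over its center, an affine domain of dimension one. The center of a hereditary prime PI ring is a Dedekind domain \cite{RS}.
\end{proof}

\begin{theorem}\label{teo: noeth}
Let $A$ be an affine algebra over an algebraically closed field. The following assertions are equivalent:

$(a)$ $A$ is Noetherian and formally smooth.

$(b)$ $A$ is a finite product of finite dimensional hereditary algebras and hereditary orders over smooth affine curves.

$(c)$ $A$ is hereditary and is a finite module over its center.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. By Chatters' theorem \cite[5.4.6]{MR}, a Noetherian hereditary ring is a finite product of prime rings and Artinian rings. The factors of $A$ are affine, and they are formally smooth by \ref{cl: fs}. In view of Proposition \ref{pro: prime}, we need only show that an Artinian factor $B$ is finite dimensional.

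Let $M$ be a simple $B$-module, with annihilator $P$ and projective cover $E$. The radical of $E$ is projective of smaller length. So it has no summand isomorphic to $E$, and hence no quotient isomorphic to $M$. Thus $\Ext^1_B(M,M)=0$. All composition factors of $B/P^2$ are isomorphic to $M$, so $B/P^2$ is semisimple and $P=P^2$. Therefore $B/P$ is formally smooth, affine and simple Artinian. By Proposition \ref{pro: prime} it is finite dimensional. So every simple $B$-module is finite dimensional, and so is $B$.

$(b)\Rightarrow(c)$ is clear.

$(c)\Rightarrow(a)$. This is well known; we recall the argument. By the Artin-Tate lemma, $A$ and $A^e$ are finite over affine central subalgebras, so they are Noetherian. The simple $A^e$-modules are the spaces $\Hom_K(M,M')$ with $M,M'$ simple $A$-modules, and
\[
\Ext^1_{A^e}(\Omega^1A,\Hom_K(M,M'))\simeq\Ext^2_A(M,M')=0.
\]
Over a ring which is finite over a Noetherian center, a finitely generated module whose $\Ext^1$ into every simple module vanishes is projective.
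\end{proof}

\begin{corollary}\label{coro: Tits}
Let $K$ be algebraically closed and let $A$ be an affine domain which contains no free algebra on two generators.

$1)$ If $A$ has a non-inner double derivation, then $A$ is commutative of dimension one.

$2)$ If $A$ is formally smooth, then $A$ is $K$ or the coordinate ring of a smooth affine curve.
\end{corollary}

\begin{proof}
Two nonzero elements $a,b$ with $aA\cap bA=0$ generate a free algebra \cite{Ja}. So $A$ is a right Ore domain, and Theorem \ref{teo: main} and Proposition \ref{pro: prime} apply. By Tsen's theorem, a division algebra which is finite over the function field of a curve over $K$, the latter being central, is commutative.
\end{proof}

\section{Hopf algebras with two ends}\label{sec: ends}

\begin{claim}\label{cl: N}
Let $H$ be a Hopf algebra with augmentation ideal $H^+$. We regard $K$ and $H$ as right modules and set
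\[
N=\Ext^1_H(K,H).
\]
Its elements are represented by \emph{cocycles}, that is linear maps $g:H\to H$ with $g(ab)=g(a)b+\varepsilon(a)g(b)$. The \emph{inner} cocycles are those of the form $a\mapsto ha-\varepsilon(a)h$. The space $N$ is a left $H$-module via $(hg)(a)=hg(a)$. To a cocycle $g$ we associate the map
\begin{equation}\label{eq: deltag}
\delta_g(a)=a_1S(g(a_2)_1)\ot g(a_2)_2 .
\end{equation}
Substituting $g(a_2b_2)=g(a_2)b_2+\varepsilon(a_2)g(b_2)$ shows that $\delta_g$ is a double derivation. We have $(\varepsilon\ot\Id)\delta_g=g$. If $g(a)=ha-\varepsilon(a)h$, then $\delta_g(a)=\pi a-a\pi$ with $\pi=S(h_1)\ot h_2$. Thus $\delta_g$ is inner if and only if $g$ is.

We need three known facts. A Hopf algebra with a nonzero finite dimensional one-sided ideal is finite dimensional \cite{Sw}. A finite dimensional Hopf algebra is self-injective, so it has $N=0$. Finally, an affine Noetherian PI Hopf algebra is \emph{AS-Gorenstein} of dimension $d=\GK H$ \cite[Theorems 0.1 and 0.2]{WZ}. This means that, on both sides, $H$ has injective dimension $d$, the space $\Ext^d_H(K,H)$ is one-dimensional, and $\Ext^i_H(K,H)=0$ for $i\neq d$.
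\end{claim}

\begin{claim}\label{cl: degree}
In the next three lemmas $H$ is affine with bijective antipode, and $g_1,\dots,g_s$, with $s\geq1$, are cocycles whose classes in $N$ are linearly independent. In particular $H$ is infinite dimensional. We apply \ref{cl: T} to $\delta_i=\delta_{g_i}$, choosing $V$ to be a subcoalgebra. Then every $H_n=V^n$ is a subcoalgebra.

For a linear map $T:H\to H$ and $e\in\mathbb{Z}$, we write $\deg T\leq e$ if $T(H_n)\subseteq H_{n+e}$ for all large $n$. We call $T$ \emph{negligible} if $\deg T\leq e$ for every $e$. Maps of finite rank are negligible. For $\phi\in H^*$ set
\[
T^\phi(a)=\phi\bigl(a_1S(T(a_2)_1)\bigr)\,T(a_2)_2 .
\]
If $\deg T\leq e$, then $\deg T^\phi\leq e$, because the $H_n$ are subcoalgebras. From (\ref{eq: deltag}) and the antipode axioms we obtain
\begin{equation}\label{eq: phi}
(L_h)^\phi=L_{\phi(S(h_1))h_2},\qquad (T_\eta)^\phi=T_{\phi*\eta},
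\end{equation}
where $\phi*\eta$ is the componentwise convolution product.
\end{claim}

\begin{lemma}\label{lem: neg}
$1)$ If $\deg L_x\leq-1$, then $x=0$.

$2)$ If $T_\eta+L_h$ is negligible for some $h\in H$, then $\eta=0$.
\end{lemma}

\begin{proof}
$1)$ Suppose that $x\neq0$. Applying (\ref{eq: phi}) with $\phi(S(x))\neq0$, we may assume that $\varepsilon(x)\neq0$. Choose $n_0\geq0$ such that $xH_n\subseteq H_{n-1}$ for $n\geq n_0$. Then $K[x]\subseteq H_{n_0}$ is finite dimensional. As $x$ is not nilpotent, $xK[x]$ contains an idempotent $f\neq0$. We have $fH_n\subseteq H_{n-1}$ for $n\geq n_0$, and $f=f^2$ gives $fH\subseteq H_{n_0}$. This is a nonzero finite dimensional right ideal, which is impossible.

$2)$ Let $\mathcal{N}\subseteq(H^*)^s$ be the space of those $\eta$ for which some $T_\eta+L_h$ is negligible. By Lemma \ref{lem: T},
\begin{equation}\label{eq: TL}
T_\eta L_a=T_{\eta a}+L_{T_\eta(a)},
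\end{equation}
so $\mathcal{N}H\subseteq\mathcal{N}$. By (\ref{eq: phi}), $H^**\mathcal{N}\subseteq\mathcal{N}$. Hence the annihilator $\mathcal{N}^\perp$ is a left Hopf submodule of $H^s=H\ot K^s$. By the fundamental theorem of Hopf modules, $\mathcal{N}^\perp=H\ot U$ for a subspace $U$ of $K^s$.

Suppose that $\mathcal{N}\neq0$. Then there is a nonzero $(\lambda_1,\dots,\lambda_s)$ orthogonal to $U$, and $\theta=(\lambda_1\varepsilon,\dots,\lambda_s\varepsilon)$ kills $\mathcal{N}^\perp$. So some $\eta\in\mathcal{N}$ agrees with $\theta$ on the finite dimensional space $H_{2\kappa+2}$. By Lemma \ref{lem: T}, $\deg T_{\theta-\eta}\leq-2$. Since $T_\theta$ is the cocycle $g=\sum\lambda_ig_i$, we get $\deg(g+L_h)\leq-2$ for some $h$. For $v\in V\cap H^+$ the map
\[
(g+L_h)L_v=L_{g(v)+hv}
\]
has degree at most $-1$. So $g(v)=-hv$ by $1)$. As $V\cap H^+$ generates the right ideal $H^+$, the cocycle $g$ is inner. This contradicts the independence of the classes of the $g_i$.
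\end{proof}

\begin{lemma}\label{lem: growth}
Assume that the classes of $g_1,\dots,g_s$ span a submodule of $N$. Then there is a constant $C$ such that $\dim H_r\leq Cr$ for all $r\geq1$.
\end{lemma}

\begin{proof}
For a single functional $\xi\in H^*$ write $T^i_\xi=(\xi\ot\Id)\delta_i$. We will show that $H_r$ lies in the sum of the left spans of boundedly many tensors $\delta_i(a)$, where the $a$ are monomials of length $O(r)$.

\emph{Step 1.} By (\ref{eq: deltag}), $\delta_{hg}(a)=\delta_g'(a)S(h_1)\ot h_2\delta_g''(a)$. So, for $v=S(h)$,
\[
\delta_i'(a)v\ot\delta_i''(a)=\delta'_{h_1g_i}(a)\ot S^{-1}(h_2)\delta''_{h_1g_i}(a).
\]
Each $h_1g_i$ is a linear combination of the $g_j$ plus an inner cocycle. Hence there is $b\geq\kappa$ with the following property. For every $v\in V$ there are $x_{ij}\in H_b$ and $\pi_i\in H_b\ot H_b$ such that
\[
\delta_i'(a)v\ot\delta_i''(a)=\sum_j\delta_j'(a)\ot x_{ij}\delta_j''(a)+a\pi_i-\pi_ia\qquad(a\in H).
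\]
If $\xi$ vanishes on $H_b$, then $\xi\ot\Id$ kills $\pi_ia$, and we obtain
\begin{equation}\label{eq: shift}
T^i_{v\xi}(a)\in\sum_jH_b\,T^j_\xi(a)+H_b\qquad(v\in V,\ a\in H).
\end{equation}

\emph{Step 2.} For $e\geq0$ and $n\geq e+\kappa$ set
\[
F_{n,e}=\{\xi\in H^*\mid T^i_\xi(H_n)\subseteq H_{n-e}\text{ for all }i\}.
\]
By Lemma \ref{lem: T}-$2)$ this space contains $H_{e+2\kappa}^\perp$. By Lemma \ref{lem: T}-$1)$, $T^i_\xi(H_{n+1})\subseteq T^i_\xi(H_n)V+H_\kappa$, so that $F_{n,e}\subseteq F_{n+1,e}$. Therefore $F_e=\bigcup_nF_{n,e}$ consists of the $\xi$ with $\deg T^i_\xi\leq-e$ for all $i$. Moreover $F_e=U_e^\perp$ for an increasing sequence of subspaces $U_e\subseteq H_{e+2\kappa}$. By Lemma \ref{lem: neg}, $\bigcap_eF_e=0$, that is $\bigcup_eU_e=H$. So we can fix $e$ with $H_b\subseteq U_e$. Then
\begin{equation}\label{eq: F}
\text{every element of $F_{n,e}$ vanishes on $H_b$, for all $n\geq e+\kappa$.}
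\end{equation}

\emph{Step 3.} Let $k=\dim H_{e+2\kappa}$, let $r\geq1$ and let $n=e+rb$. The space $F_{n,e}$ has codimension at most $k$, and $H_n$ is spanned by the products of $n$ elements of $V$. So there are $k$ such products $a_1,\dots,a_k$ with
\[
F_{n,e}=\{\xi\mid T^i_\xi(a_l)\in H_{rb}\text{ for all }i,l\}.
\]
Let $W$ be the sum of the left spans of the $\delta_i(a_l)$. The Leibniz rule gives $\dim W\leq ksn\dim H_\kappa$.

Let $\xi$ vanish on $W$. We prove, by induction on $j\leq r$, that $T^i_{u\xi}(a_l)\in H_{jb}$ for all $u\in H_j$ and all $i,l$. For $j=0$ these elements are zero. If the assertion holds for $j$, then $u\xi\in F_{n,e}$ for $u\in H_j$, so $u\xi$ vanishes on $H_b$ by (\ref{eq: F}). Now (\ref{eq: shift}), applied to $u\xi$, gives the assertion for $j+1$.

For $j=r$ we conclude that $u\xi\in F_{n,e}$ for all $u\in H_r$. By (\ref{eq: F}), $\xi(u)=(u\xi)(1)=0$. Thus $H_r\subseteq W$, and $\dim H_r\leq ks(e+rb)\dim H_\kappa$.
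\end{proof}

\begin{lemma}\label{lem: noeth}
Under the hypothesis of Lemma \ref{lem: growth}, $H$ is Noetherian.
\end{lemma}

\begin{proof}
Let $J$ be a right ideal generated by $a_1,\dots,a_k$, and let $W$ be the sum of the left spans of the $\delta_1(a_l)$. We claim that every right ideal $J'\supseteq J$ with $\dim J'/J<\infty$ lies in $J+W$.

Let $\xi$ vanish on $J+W$. Then $T^1_\xi(a_l)=0$ and $\xi a_l=0$, so $T^1_\xi(J)=0$ by Lemma \ref{lem: T}. For $a\in J'$ the map $T^1_\xi L_a$ therefore has finite rank. By (\ref{eq: TL}) and Lemma \ref{lem: neg}, $\xi a=0$. So $\xi(a)=0$, and the claim follows.

Suppose that $H$ has a strictly increasing sequence $J_1\subset J_2\subset\cdots$ of finitely generated right ideals. By the claim, we may pass to a subsequence in which every $J_{l+1}/J_l$ is infinite dimensional. Let $G\subseteq H_t$ be a subspace generating $J_{l+1}$. The images of $GH_j$ in $J_{l+1}/J_l$ increase strictly with $j$, so
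\[
\dim(J_{l+1}\cap H_n)-\dim(J_l\cap H_n)\geq n-t .
\]
Adding these inequalities for more than $C$ values of $l$ contradicts Lemma \ref{lem: growth} for large $n$. Thus $H$ is right Noetherian. It is left Noetherian because $S$ is bijective.
\end{proof}

\begin{theorem}\label{teo: ends}
Let $H$ be an affine Hopf algebra with bijective antipode over any field $K$. The following assertions are equivalent:

$(a)$ $\Ext^1_H(K,H)$ has a nonzero finite dimensional submodule.

$(b)$ $H$ is Noetherian and $\GK H=1$.

$(c)$ $\Ext^1_H(K,H)$ is one-dimensional.

\noindent In this case $H$ is PI and AS-Gorenstein of dimension one. In particular, the dimension of $\Ext^1_H(K,H)$ is always $0$, $1$ or $\infty$.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. Apply Lemmas \ref{lem: growth} and \ref{lem: noeth} to cocycles representing a basis of the submodule.

$(b)\Rightarrow(c)$. By \ref{cl: GK}, $H$ is PI. By \ref{cl: N}, it is AS-Gorenstein of dimension one.

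$(c)\Rightarrow(a)$ is clear.
\end{proof}

\section{Formal smoothness of a Noetherian Hopf algebra}\label{sec: Hopf}

In this section $K$ is algebraically closed. Our first result needs neither primeness nor finite global dimension.

\begin{theorem}\label{teo: BG}
Let $H$ be an affine Noetherian Hopf algebra. The following assertions are equivalent:

$(a)$ $H$ has injective dimension one.

$(b)$ $\Ext^1_H(K,H)\neq0$.

$(c)$ $\GK H=1$.

\noindent In this case $H$ is PI and AS-Gorenstein.
\end{theorem}

\begin{proof}
A. Sciandra has proved that the antipode is bijective whenever $H$ has finite left or right uniform dimension \cite[Theorem 6.1]{Sc}. So the left and right injective dimensions of $H$ agree, and Theorem \ref{teo: ends} applies. It gives $(c)\Rightarrow(a)$ and the last assertion.

$(a)\Rightarrow(b)$. Over a Noetherian ring of injective dimension one on both sides, a nonzero finitely generated module has a nonzero $\Hom$ or $\Ext^1$ into the ring \cite{Is}. Here $H$ is not self-injective, so it is infinite dimensional and $\Hom_H(K,H)=0$.

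$(b)\Rightarrow(c)$. We first record an isomorphism. For a left module $M$, let $H$ act on the right of $M\ot H$ by $(x\ot h)\cdot a=S(a_1)x\ot ha_2$. The map
\[
\Psi(x\ot h)=S^2(h_1)x\ot h_2
\]
is bijective, with inverse $x\ot h\mapsto S(h_1)x\ot h_2$. It carries this action to right multiplication on the second factor.

\emph{Step 1: choice of a prime factor.}
Let $P$ be maximal among the right annihilators of nonzero ideals of $H$. Then $P$ is prime. Set $A=H/P$ and $B=\{b\in H\mid bP=0\}$, a nonzero ideal. Since $H$ is infinite dimensional, so is $B$, and hence so is $A$.

The torsion submodule of the right $A$-module $B$ is an ideal of $H$. Being finitely generated on the left, it is killed by a single regular element of $A$. By the maximality of $P$ it is zero. Thus $B$ is a finitely generated torsion-free module over the prime Noetherian ring $A$, and so it embeds in some $A^n$.

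\emph{Step 2: $A$ has a non-inner double derivation.}
Let $g$ be a non-inner cocycle, and let $\delta:H\to A\ot H$ be the derivation induced by $\delta_g$. It is not inner. Indeed $\Psi(S(a_1)\delta(a_2))=1\ot g(a)$. So $\delta(a)=a\pi-\pi a$ would give $1\ot g(a)=\varepsilon(a)\Psi(\pi)-\Psi(\pi)a$, and $g$ would be inner.

Let $P^\vee$ be the space of right linear maps $P\to H$. It is a right module via $(fa)(p)=f(ap)$. The map $\iota:H\to P^\vee$, $h\mapsto L_h|_P$, is right linear with kernel $B$. Since $P$ kills $A$, the restriction of $\delta$ to $P$ is right linear. As $P$ is finitely generated, this restriction is an element $\varphi\in A\ot P^\vee$. The identity $\delta(ap)=\delta(a)p+a\delta(p)$ says that
\[
(\Id\ot\iota)\delta(a)=\varphi a-a\varphi .
\]
So the image of $\varphi$ in $A\ot\mathrm{Coker}\,\iota$ is central. It vanishes by (\ref{eq: central}) and Lemma \ref{lem: inner}. Write $\varphi=(\Id\ot\iota)(\pi)$ with $\pi\in A\ot H$. Then $a\mapsto\delta(a)+a\pi-\pi a$ vanishes on $P$ and takes values in $A\ot B$. It induces a non-inner derivation $A\to A\ot B$.

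By (\ref{eq: central}), applied to $A\ot(A^n/B)$, this derivation is still non-inner as a map $A\to A\ot A^n$. One of its $n$ components is a non-inner double derivation of $A$.

\emph{Step 3: conclusion.}
By Theorem \ref{teo: main} and \ref{cl: GK}, $A$ is finite over a central subalgebra $K[z]$. Then $X=A/zA$ is finite dimensional. Moreover $B$ is free of finite rank over $K[z]$, so $B/Bz$ is nonzero and finite dimensional. Apply $\Hom_H(-,H)$ to the exact sequence of right modules
\[
0\to A\overset{z}{\to}A\to X\to0 .
\]
This embeds $B/Bz$ in $\Ext^1_H(X,H)$ as a left $H$-module.

Now $\Ext^1_H(X,H)\simeq\Ext^1_H(K,X^*\ot H)$, where $X^*\ot H$ has the right action introduced above. Via $\Psi$ this space becomes $X^*\ot N$, with left action $h\cdot(\xi\ot\nu)=S^2(h_1)\xi\ot h_2\nu$. We have
\[
\xi\ot h\nu=(S^3(h_1)\ot1)\bigl(h_2\cdot(\xi\ot\nu)\bigr).
\]
So the sum of the right spans of the elements of $B/Bz$ is a nonzero finite dimensional submodule of $N$. We conclude by Theorem \ref{teo: ends}.
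\end{proof}

Recall from \cite[Proposition 5.5]{Ar} that formal smoothness of $H$ as an algebra is equivalent to heredity, and also to projectivity of the left ideal $H^+$.

\begin{theorem}\label{teo: fsHopf}
Let $H$ be an infinite dimensional affine Hopf algebra which is formally smooth as an algebra. The following assertions are equivalent:

$(a)$ $H$ contains no infinite direct sum of nonzero right ideals.

$(b)$ $H$ is Noetherian.

$(c)$ As an algebra, $H$ is a finite product of hereditary orders over smooth affine curves.

$(d)$ The antipode is bijective and $\Ext^1_H(K,H)$ is finite dimensional.

\noindent In this case $\GK H=1$ and $H$ is AS-Gorenstein of dimension one.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. A right hereditary ring of finite right uniform dimension is right Noetherian \cite{Sa}. The antipode is bijective by \cite{Sc}, so $H$ is also left Noetherian.

$(b)\Rightarrow(c)$. Apply Theorem \ref{teo: noeth}. There is no finite dimensional factor, since $H$ has no nonzero finite dimensional ideal.

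$(c)\Rightarrow(d)$. Here $H$ is Noetherian with $\GK H=1$. By \cite{Sc} and Theorem \ref{teo: ends} we get $(d)$ and the last assertion.

$(d)\Rightarrow(a)$. The right module $H^+$ is finitely generated and projective. If $N=0$, then $\Ext^1_H(K,H^+)=0$, so $K$ is isomorphic to a right ideal of $H$. This is impossible. Thus $N\neq0$, and $H$ is Noetherian by Theorem \ref{teo: ends}.
\end{proof}

\begin{corollary}\label{coro: list}
Assume that $\mathrm{char}(K)=0$. The prime affine Noetherian Hopf algebras which are formally smooth as algebras are exactly the following:

$(i)$ $K$, $K[x]$, $K[x^{\pm1}]$ and the group algebra of the infinite dihedral group;

$(ii)$ the infinite Taft algebras $H(n,t,\xi)$ and the generalized Liu algebras $B(n,w,\xi)$ of \cite{BZ1};

$(iii)$ the Hopf algebras $D(m,d,\xi)$ of \cite{WLD}.
\end{corollary}

\begin{proof}
A finite dimensional prime Hopf algebra is simple, so it equals $K$. In the infinite dimensional case $\GK H=1$ by Theorem \ref{teo: fsHopf}. By \cite[Theorem 8.3]{WLD}, the Hopf algebras other than $K$ in the list are exactly the prime affine ones of Gelfand-Kirillov dimension one and finite global dimension. They are Noetherian and hereditary (see \cite[Section 1]{BZ2}), hence formally smooth.
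\end{proof}

\begin{corollary}
Let $H$ be an affine Hopf algebra which is a domain, with $\Ext^1_H(K,H)\neq0$. Then $H$ is $K[x]$ or $K[x^{\pm1}]$, or $H$ contains a free algebra on two generators.
\end{corollary}

\begin{proof}
By \ref{cl: N}, $H$ has a non-inner double derivation. If it contains no free algebra on two generators, then by Corollary \ref{coro: Tits} it is the coordinate ring of a connected affine algebraic group of dimension one.
\end{proof}

\section{Examples}\label{sec: examples}

\begin{example}
Let $A=K[x]$, $V=K+Kx$ and $\delta(x)=1\ot1$. If $\eta$ is evaluation at $\lambda\in K$, then $T_\eta(p)=(p(x)-p(\lambda))/(x-\lambda)$ and $q_\eta=(x-\lambda)^{-1}$. The space $Y_m$ consists of the rational functions which vanish at infinity to order at least $m+2$. This is the model for the proof of Theorem \ref{teo: main}.
\end{example}

\begin{example}
Finite generation cannot be omitted in Theorem \ref{teo: noeth}. Cohn's free field on two generators is obtained from the free algebra by universally inverting a set of matrices. It is formally smooth, because a matrix which is invertible modulo a nilpotent ideal is invertible. It is Noetherian, being a division ring, and it satisfies no polynomial identity.
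\end{example}

\begin{example}
The Jacobson algebra $K\langle x,y\rangle/(xy-1)$ is formally smooth: given lifts of $x,y$ with $xy=1+u$ and $u$ nilpotent, replace $y$ by $y(1+u)^{-1}$. It is affine and prime, of Gelfand-Kirillov dimension two. So the Goldie condition is needed in Proposition \ref{pro: prime}, and Corollary \ref{coro: Tits} does not extend from domains to prime algebras.
\end{example}

\begin{example}
Let $A_1=K\langle x,\partial\rangle$ be the Weyl algebra in characteristic zero. The idealizer $A=K+xA_1$ is a hereditary Noetherian domain \cite[5.5.11]{MR}, generated by $x,x\partial,x\partial^2,x\partial^3$. It is augmented, it has $\Ext^1_A(K,A)\neq0$, and its Gelfand-Kirillov dimension is two. Thus Theorem \ref{teo: BG} fails for augmented algebras, even hereditary ones.
\end{example}

\begin{example}
Let $G$ be an infinite finitely generated group with $e(G)$ ends. Then $\Ext^1_{KG}(K,KG)$ has dimension $e(G)-1$. For $H=KG$, Theorem \ref{teo: ends} recovers Hopf's theorem \cite{Ho} that $e(G)\in\{1,2,\infty\}$, together with the linear growth of groups with two ends.
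\end{example}

\end{document}
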